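\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\QW}{\mathcal{Q}_{-W}}
\newcommand{\Os}{{\Omega^\star}}
\newcommand{\Dp}{\mathcal{D}^{1,p}}
\newcommand{\Wloc}{W^{1,p}_{\mathrm{loc}}}
\newcommand{\dnu}{\,\mathrm{d}\nu}
\newcommand{\dt}{\,\mathrm{d}t}

\begin{document}

\title{A short proof of the optimal $L^p$ Hardy-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a positive $p$-harmonic function in a punctured domain or Riemannian manifold, with suitable limits at the puncture and at infinity. Devyver and Pinchover constructed from $\G$ an optimal Hardy-weight for the $p$-Laplacian. We give a short, self-contained proof of their theorem in all its cases. Criticality, uniqueness of the positive supersolution, and sharpness at both ends are read off from a single limit, which holds because $|t|^p$ is continuously differentiable. The proof uses no geometric measure theory, no simplified energy, and no result of criticality theory.
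\end{abstract}

\maketitle

\section{Introduction}

In \cite{DFP}, Devyver, Fraas and Pinchover answered a question of Agmon by constructing, for linear second-order elliptic operators, Hardy-weights that cannot be improved. Devyver and Pinchover \cite{DP} then obtained such weights for the $p$-Laplacian. The purpose of this note is to give an elementary proof of the latter result.

We work in the setting of \cite{DP}. Thus $1<p<\infty$, and $\Omega$ is a domain in $\R^n$ or a connected noncompact smooth Riemannian manifold, of dimension $n\geq2$, carrying a measure $\nu$ with a smooth positive density. We fix a point $0\in\Omega$, put $\Os:=\Omega\setminus\{0\}$, and write $\bar\infty$ for the point at infinity of the one-point compactification of $\Omega$. The set $\Os$ is connected, and we call $0$ and $\bar\infty$ its two \emph{ends}. With $\Delta_p u:=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$, the divergence being taken with respect to $\nu$, set
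$$Q_{-W}(u):=-\Delta_pu-W|u|^{p-2}u,\qquad \QW(\varphi):=\int_\Os\big(|\nabla\varphi|^p-W|\varphi|^p\big)\dnu .$$
For an open set $U$, the space $\Dp(U)$ is the completion of $C_0^\infty(U)$ in the norm $\|\nabla\varphi\|_{L^p(U,\nu)}$. The following is \cite[Definition~1.2]{DP} for the $p$-Laplacian.

\begin{definition}\label{def_opt}
Let $W\gneqq0$, and assume that the best constant $\lambda_0$ in
\begin{equation}\label{eq_lambda}
\int_\Os|\nabla\varphi|^p\dnu\geq\lambda\int_\Os W|\varphi|^p\dnu\qquad\forall\varphi\in C_0^\infty(\Os)
\end{equation}
is positive. Then $W$ is an \emph{optimal Hardy-weight} for $-\Delta_p$ in $\Omega$ if it has the following three properties.
\begin{enumerate}
\item \emph{Criticality.} Inequality \eqref{eq_lambda} fails when $\lambda W$ is replaced by any $W_1\gneqq\lambda_0W$. The positive supersolutions of $Q_{-\lambda_0W}(u)=0$ in $\Os$ are the multiples of a single positive solution, the \emph{ground state}.
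\item \emph{Optimality near infinity and zero.} The best constant is still $\lambda_0$ if $\varphi$ is required to be supported in a given neighborhood of either end.
\item \emph{Null-criticality.} For every open $O\Subset\Omega$ containing $0$, the ground state lies neither in $\Dp(O\setminus\{0\})$ nor in $\Dp(\Omega\setminus\bar O)$. The quotient $\int|\nabla\varphi|^p\dnu\big/\int W|\varphi|^p\dnu$ has no minimizer in $\Dp(\Os)$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~1.5]{DP}}]\label{thm_main}
Let $\G$ be a positive $p$-harmonic function in $\Os$ having limits $\G(0)$ and $\G(\bar\infty)$ at the two ends. Consider the following two cases.
\begin{enumerate}
\item[(I)] Either $1<p\leq n$, $\G(0)=\infty$, $\G(\bar\infty)=0$, or $p>n$, $\G(0)=0$, $\G(\bar\infty)=\infty$. In this case let
$$v:=\G^{(p-1)/p},\qquad W:=\Big(\frac{p-1}{p}\Big)^p\Big|\frac{\nabla\G}{\G}\Big|^p.$$
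\item[(II)] $p>n$, $\G(0)=\gamma\in(0,\infty)$, $\G(\bar\infty)=0$. In this case let $v:=[\G(\gamma-\G)]^{(p-1)/p}$ and
$$W:=\Big(\frac{p-1}{p}\Big)^p\Big|\frac{\nabla\G}{\G(\gamma-\G)}\Big|^p|\gamma-2\G|^{p-2}\big[2(p-2)\G(\gamma-\G)+\gamma^2\big].$$
\end{enumerate}
In both cases
\begin{equation}\label{eq_hardy}
\int_\Os|\nabla\varphi|^p\dnu\geq\int_\Os W|\varphi|^p\dnu\qquad\forall\varphi\in C_0^\infty(\Os),
\end{equation}
and $W$ is an optimal Hardy-weight for $-\Delta_p$ in $\Omega$, with $\lambda_0=1$. The positive supersolutions of $Q_{-W}(u)=0$ in $\Os$ are exactly the positive multiples of $v$.
\end{theorem}

The proof in \cite{DP} treats the two cases separately and relies on three tools:
\begin{itemize}
\item a coarea formula, derived from a Gauss--Green theorem on sets of finite perimeter and a Sard theorem for $C^{1,\alpha}$ functions;
\item the simplified energy of \cite{PTT}, whose estimate differs for $p\leq2$ and $p>2$;
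\item the criticality theory of \cite{PT}.
\end{itemize}
The extensions by Versano \cite{V} and by Das, Keller and Pinchover \cite{DKP} keep all three tools, and Hou's Finsler version \cite{H} takes the pointwise bound behind the simplified energy as a hypothesis. Kova\v{r}\'{\i}k and Pinchover \cite{KP} shortened one step, by deducing optimality at infinity from null-criticality within criticality theory.

Here the first tool gets a proof of a few lines, and the other two are not needed. We introduce a variable $s:\Os\to\R$ which carries the measure $v^p|\nabla s|^p\dnu$ to a multiple of Lebesgue measure. We then show that
\begin{equation}\label{eq_key}
\lim_{k\to\infty}\QW\big(v\,\eta(s/k)\big)=0\qquad\text{for \emph{every} }\eta\in C_0^\infty(\R).
\end{equation}
The reason is that this energy is the integral of a first-order Taylor remainder, of size $o(1/k)$, over an interval of length $O(k)$. Taking $\eta=1$ near the origin of $\R$ gives property (1), and taking $\eta$ supported on one side of the origin gives property (2).

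\begin{remark}
Several ingredients are known. The functions $v$ and $W$ are those of \cite{DP}, and in case (I) inequality \eqref{eq_hardy} goes back to \cite{DD,DFP}. Lemma~\ref{lem_picone} is the Picone identity of Allegretto and Huang \cite{AH}; it is combined with sequences of vanishing energy to prove uniqueness in \cite{PS,PT}. The direct passage from such a sequence to the maximality of $W$ is standard (see for instance \cite[Lemma~2.7]{JST}). The variable $s$ is the logarithm of a quotient of two solutions, as in the linear theory \cite{DFP}, and $\eta(s/k)$ is a variant of the logarithmic cut-offs of \cite{PS,DP}. Testing the equation with a function of $\G$, as we do in Section~\ref{sec_coarea}, is the classical way to compute capacities of level sets (see \cite{HKM,BBL}). What we add is the uniform reduction to \eqref{eq_key} and its first-order proof.
\end{remark}

The note is organized as follows. Section~\ref{sec_prelim} contains Picone's inequality. In Section~\ref{sec_coarea} we define $s$ and prove the coarea formula, and in Section~\ref{sec_super} we check that $v$ is a solution. The proof of Theorem~\ref{thm_main} is completed in Section~\ref{sec_pf}.

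\section{Preliminaries}\label{sec_prelim}

Besides basic facts on Sobolev spaces, we quote only two classical properties of $p$-harmonic functions: they are of class $C^1$ \cite{T}, and on a connected open set they attain no maximum unless they are constant (a consequence of the Harnack inequality \cite{S}). The second property serves only to show that $\G<\gamma$ in case (II). Indeed, otherwise $\G$ would attain its supremum in $\Os$ and be constant. Since $p>n\geq 2$ in case (II), we see that in both cases $v$ is a positive $C^1$ function and $W$ is nonnegative and continuous.

A \emph{positive supersolution} of $Q_{-W}(u)=0$ is a function $u\in\Wloc(\Os)$, positive almost everywhere, such that
\begin{equation}\label{eq_super}
\int_\Os|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\dnu\geq\int_\Os Wu^{p-1}\psi\dnu
\end{equation}
for all $0\leq\psi\in C_0^\infty(\Os)$, and hence, by density, for all compactly supported $0\leq\psi\in W^{1,p}(\Os)$. It is a \emph{solution} if equality holds. Note also that, by mollification and Fatou's lemma, a Hardy inequality on $C_0^\infty(U)$ with any nonnegative measurable weight extends to $C_0^1(U)$.

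For two vectors, or two real numbers, $\xi$ and $\zeta$, let
$$L(\xi,\zeta):=|\xi|^p-|\zeta|^p-p|\zeta|^{p-2}\zeta\cdot(\xi-\zeta)$$
be the first-order Taylor remainder of $|\cdot|^p$ at $\zeta$. As $|\cdot|^p$ is $C^1$ and strictly convex, $L$ is continuous and nonnegative, and it vanishes only for $\xi=\zeta$.

\begin{lemma}\label{lem_picone}
Let $u$ be a positive supersolution of $Q_{-W}(u)=0$ in $\Os$.
\begin{enumerate}
\item[(a)] For every $\varphi\in C_0^1(\Os)$,
$$\QW(\varphi)\geq\int_\Os L\Big(\nabla\varphi,\varphi\frac{\nabla u}{u}\Big)\dnu .$$
Equality holds if $u$ is an everywhere positive $C^1$ solution.
\item[(b)] If $\varphi_k\in C_0^1(\Os)$, $\QW(\varphi_k)\to0$, and $\varphi_k\to\varphi$ in $\Wloc(\Os)$, then $u\nabla\varphi=\varphi\nabla u$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\delta>0$ put $\psi:=|\varphi|^p(u+\delta)^{1-p}$. The product and chain rules give
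$$L\Big(\nabla\varphi,\varphi\frac{\nabla u}{u+\delta}\Big)=|\nabla\varphi|^p-|\nabla u|^{p-2}\nabla u\cdot\nabla\psi .$$
Hence, by \eqref{eq_super},
$$\int_\Os L\Big(\nabla\varphi,\varphi\frac{\nabla u}{u+\delta}\Big)\dnu\leq\int_\Os\Big[|\nabla\varphi|^p-W\Big(\frac{u}{u+\delta}\Big)^{p-1}|\varphi|^p\Big]\dnu .$$
Let $\delta\to0$, using Fatou's lemma on the left and dominated convergence on the right. For a positive $C^1$ solution we may take $\delta=0$ from the start, and we get equality.

(b) Along a subsequence, $\varphi_k\to\varphi$ and $\nabla\varphi_k\to\nabla\varphi$ almost everywhere. By (a) and Fatou's lemma, $L(\nabla\varphi,\varphi\nabla u/u)=0$ almost everywhere.
\end{proof}

\section{The coarea formula}\label{sec_coarea}

In case (II), replacing $\G$ by $\G/\gamma$ leaves $W$ unchanged and multiplies $v$ by a constant, so from now on $\gamma=1$. Define
$$\begin{array}{lll}
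h:=\G,\qquad & s:=\log\G\qquad & \text{in case (I)},\\[2mm]
h:=\G(1-\G),\qquad & s:=\log\dfrac{\G}{1-\G}\qquad & \text{in case (II)}.
\end{array}$$
The $C^1$ function $s$ tends to $+\infty$ at one end of $\Os$ and to $-\infty$ at the other. Consequently, the sets $\{|s|\leq T\}$ are compact, and every neighborhood of an end contains $\{s>T\}$ or $\{s<-T\}$ for some $T>0$.

In both cases $\nabla\G=h\nabla s$ and $v^p=h^{p-1}$. Therefore
$$J:=v^p|\nabla s|^{p-2}\nabla s=|\nabla\G|^{p-2}\nabla\G,$$
and the $p$-harmonicity of $\G$ reads
\begin{equation}\label{eq_div}
\int_\Os J\cdot\nabla\psi\dnu=0\qquad\forall\psi\in C_0^1(\Os).
\end{equation}

\begin{proposition}\label{pro_coarea}
There is a constant $c>0$ such that for every Borel function $f\geq0$ on $\R$,
\begin{equation}\label{eq_coarea}
\int_\Os f(s)\,v^p|\nabla s|^p\dnu=c\int_\R f(t)\dt .
\end{equation}
\end{proposition}

\begin{proof}
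Let $\mu$ be the image of the measure $v^p|\nabla s|^p\dnu$ under $s$. It is finite on bounded intervals, and it is nonzero because $s$ is not constant. For $\phi\in C_0^\infty(\R)$, taking $\psi=\phi(s)$ in \eqref{eq_div} gives $\int_\R\phi'\,\mathrm{d}\mu=0$. So the distribution $\mu$ has zero derivative, that is, $\mathrm{d}\mu=c\dt$.
\end{proof}

\section{The supersolution construction}\label{sec_super}

Put $\alpha:=(p-1)/p$, and let $b(t):=\alpha$ in case (I), and $b(t):=-\alpha\tanh(t/2)$ in case (II). In the latter case $b(s)=\alpha(1-2\G)$. Since $v=h^\alpha$, in both cases we have
\begin{equation}\label{eq_gradv}
\nabla v=b(s)\,v\nabla s .
\end{equation}
The function $|b|$ is even and bounded, and it tends to $\alpha$ at $\pm\infty$.

\begin{proposition}\label{pro_sol}
The function $v$ is a solution of $Q_{-W}(u)=0$ in $\Os$, and
\begin{equation}\label{eq_lower}
W\geq|b(s)|^p|\nabla s|^p .
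\end{equation}
In particular, $W\not\equiv0$ and \eqref{eq_hardy} holds.
\end{proposition}

\begin{proof}
The function $\beta:=|b|^{p-2}b$ is nonincreasing and of class $C^1$ (recall that $p>2$ in case (II)). By \eqref{eq_gradv}, $|\nabla v|^{p-2}\nabla v=gJ$, where $g:=\beta(s)/v$ is $C^1$ and $\nabla g=(\beta'-|b|^p)(s)\nabla s/v$. Using \eqref{eq_div} with $g\psi$ in place of $\psi$, we obtain in the weak sense
$$-\Delta_pv=-J\cdot\nabla g=(|b|^p-\beta')(s)\,|\nabla s|^p\,v^{p-1}.$$
The coefficient of $v^{p-1}$ equals $W$. This is clear in case (I). In case (II) we have $b(s)^2=\alpha^2(1-4h)$ and $(p-1)b'(s)=-2p\alpha^2h$, so that
\begin{align*}
(|b|^p-\beta')(s)&=|b(s)|^{p-2}\big[b(s)^2-(p-1)b'(s)\big]\\
&=\alpha^p|1-2\G|^{p-2}\big[1+2(p-2)h\big],
\end{align*}
as required, since $\nabla s=\nabla\G/h$. Now \eqref{eq_lower} follows from $\beta'\leq0$, and it gives $W\not\equiv0$ by \eqref{eq_coarea}. Lemma~\ref{lem_picone}(a) with $u=v$ yields \eqref{eq_hardy}.
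\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_pf}

It remains to verify the three properties in Definition~\ref{def_opt}. We first prove \eqref{eq_key}.

\begin{proposition}\label{pro_key}
Let $\eta\in C_0^\infty(\R)$ and $\varphi_k:=v\,\eta(s/k)$. Then $\varphi_k\in C_0^1(\Os)$, and $\QW(\varphi_k)\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
The first assertion holds since the sets $\{|s|\leq T\}$ are compact. Put $y_k(t):=b(t)\eta(t/k)$ and $z_k(t):=\eta'(t/k)/k$. By \eqref{eq_gradv},
$$\varphi_k\frac{\nabla v}{v}=y_k(s)\,v\nabla s,\qquad\nabla\varphi_k=\big(y_k(s)+z_k(s)\big)\,v\nabla s .$$
Since $L(x\xi,y\xi)=L(x,y)|\xi|^p$ for $x,y\in\R$, the equality in Lemma~\ref{lem_picone}(a) and formula \eqref{eq_coarea} give
$$\QW(\varphi_k)=c\int_\R L\big(y_k(t)+z_k(t),\,y_k(t)\big)\dt .$$
The derivative of $|\cdot|^p$ is uniformly continuous on bounded intervals. Hence $L(y+z,y)=o(|z|)$ as $z\to0$, uniformly for $y$ in a bounded set. Now $|y_k|\leq C$ and $|z_k|\leq C/k$, with $C$ independent of $k$ and $t$. So the integrand is $o(1/k)$ uniformly in $t$. It vanishes outside an interval of length $O(k)$, and therefore the integral tends to $0$.
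\end{proof}

\subsection{Criticality}
Choose $\eta$ equal to $1$ on $[-1,1]$. On any compact set $K\subset\Os$ we then have $\varphi_k=v$ for large $k$. If \eqref{eq_hardy} holds with a weight $W_1\geq W$, then for such $k$
$$\int_K(W_1-W)v^p\dnu\leq\int_\Os(W_1-W)|\varphi_k|^p\dnu\leq\QW(\varphi_k)\longrightarrow0 .$$
Thus $W_1=W$ almost everywhere. In particular $\lambda_0=1$, because $W\not\equiv0$.

If $u$ is any positive supersolution, Lemma~\ref{lem_picone}(b) applied to the same sequence gives $u\nabla v=v\nabla u$, that is, $\nabla(u/v)=0$. As $\Os$ is connected, $u$ is a constant multiple of $v$. This proves property (1) and the last assertion of the theorem.

\subsection{Optimality of the constant near infinity and zero}
Let $U\subset\Os$ be an open neighborhood of an end. If $U\supset\{s>T\}$, choose $\eta\not\equiv0$ supported in $(1,2)$. If $U\supset\{s<-T\}$, choose it supported in $(-2,-1)$. Then $\varphi_k\in C_0^1(U)$ for $k>T$. By \eqref{eq_lower} and \eqref{eq_coarea},
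$$\int_UW|\varphi_k|^p\dnu\geq c\int_\R|b(t)\eta(t/k)|^p\dt=ck\int_\R|b(kt)\eta(t)|^p\dt\longrightarrow\infty .$$
Consequently,
$$\frac{\int_U|\nabla\varphi_k|^p\dnu}{\int_UW|\varphi_k|^p\dnu}=1+\frac{\QW(\varphi_k)}{\int_UW|\varphi_k|^p\dnu}\longrightarrow1,$$
and the best constant in $U$ is $1$. This proves property (2). In particular, the best constant outside any compact subset of $\Os$ is also $1$.

\subsection{Null-criticality}
For $U$ and $T$ as above, \eqref{eq_lower}, \eqref{eq_gradv} and \eqref{eq_coarea} give
\begin{equation}\label{eq_infinite}
\int_UWv^p\dnu\geq\int_U|\nabla v|^p\dnu\geq c\int_T^\infty|b(t)|^p\dt=\infty .
\end{equation}
So $v\notin\Dp(U)$. This applies to $U=O\setminus\{0\}$ and to $U=\Omega\setminus\bar O$.

To exclude minimizers, we first note that $\Dp(\Os)$ embeds in $\Wloc(\Os)$. Let $D\Subset\Os$ be a smooth domain with $\int_DW\dnu>0$; such domains exhaust $\Os$. If $\psi\in C_0^\infty(\Os)$ has mean $m$ over $D$, then $\|\psi-m\|_{L^p(D)}\leq C_D\|\nabla\psi\|_p$ by the Poincar\'e inequality. Together with \eqref{eq_hardy}, this gives
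$$|m|\,\|W^{1/p}\|_{L^p(D)}\leq\|W^{1/p}\psi\|_{L^p(D)}+\|W^{1/p}(\psi-m)\|_{L^p(D)}\leq C_D'\|\nabla\psi\|_p ,$$
and the embedding follows.

Suppose now that $\varphi\in\Dp(\Os)$ is a minimizer, and let $\psi_k\in C_0^\infty(\Os)$ converge to $\varphi$ in $\Dp(\Os)$. Then $\psi_k\to\varphi$ in $\Wloc(\Os)$ and, by \eqref{eq_hardy}, in $L^p(\Os,W\dnu)$. Hence $\QW(\psi_k)\to\QW(\varphi)=0$. By Lemma~\ref{lem_picone}(b) with $u=v$, the function $\varphi$ is a constant multiple of $v$. Since $\nabla\varphi\in L^p$, \eqref{eq_infinite} forces $\varphi=0$, a contradiction. This proves property (3) and completes the proof of Theorem~\ref{thm_main}.\qed

\end{document}
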